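\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,bm,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\dbox}{\delta_{\Box}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Wint}{W^{(\mathrm{int})}}
\newcommand{\Warc}{W^{(\mathrm{arc})}}
\newcommand{\nuint}{\nu^{(\mathrm{int})}}
\newcommand{\nuarc}{\nu^{(\mathrm{arc})}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Dens}{Dens}
\DeclareMathOperator{\sech}{sech}

\title[Uniform interval and circular-arc graphs]{Limits of uniform random interval graphs\\ and circular-arc graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

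\begin{abstract}
Bassino, Bouvel, F\'eray, Gerin and Pierrot found the limits of uniform random permutation, circle and unit interval graphs, and left the case of interval graphs open. We settle this case, and also that of circular-arc graphs. In both families a uniform unlabeled graph converges exponentially fast to an explicit graphon, which is not the one given by uniform random endpoints. For interval graphs the endpoints have density $6/(\pi^2(1-x)y)$ on $\{0<x<y<1\}$, and the edge density is $2/5$.

We also show that the number of interval graphs is asymptotic to half the Fishburn number, and that the number of circular-arc graphs is $n!\,(\log(1+\sqrt2))^{-2n+o(n)}$. Finally, the three known limit theorems are strengthened: to large deviation principles for permutation and circle graphs, and to Gromov--Hausdorff--Prokhorov convergence for unit interval graphs.
\end{abstract}

\maketitle

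\section{Introduction}

\subsection{Background: uniform graphs in intersection classes}
The intersection graph of a tuple of sets, called its \emph{seed}, has one vertex for each set and one edge for each pair of sets that meet. Intervals of the line give \emph{interval graphs}, and arcs of a circle give \emph{circular-arc graphs}. Chords of a circle give \emph{circle graphs}, and segments between two parallel lines give \emph{permutation graphs}. A general reference is \cite{Gol}. We ask what a graph chosen uniformly in such a class looks like. The closest earlier results are the following.
\begin{itemize}
\item Bassino, Bouvel, F\'eray, Gerin and Pierrot \cite{BBFGP} proved that uniform permutation graphs and circle graphs have the same graphon limits as the graphs of uniform seeds. They also found the Gromov--Prokhorov limit of uniform unit interval graphs. In \cite[Remark 1.1]{BBFGP} they ask about interval graphs, to which their method does not apply.
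\item Interval graphs with uniform seeds were studied by Scheinerman \cite{Sch}; their edge density tends to $2/3$. Diaconis, Holmes and Janson \cite{DHJ} described the possible limits of interval and circular-arc graphs by means of measures on the set of intervals or arcs.
\item The enumeration of interval graphs goes back to Hanlon \cite{Han}. The best estimate we know is due to Bukh and Jeffs \cite{BJ}, and determines their number up to a factor of order $n^2$. For circular-arc graphs we know of no estimate more precise than $n!\,e^{O(n)}$; see \cite{ACJS} for counting results on this class.
\item Interval \emph{orders} have been counted asymptotically \cite{Zag,BCDK,BK}, and limit laws are known for several of their statistics \cite{HJ,HJS}.
\item The typical structure of string graphs, conjectured by Janson and Uzzell, was established by Pach, Reed and Yuditsky \cite{PRY}.
\end{itemize}
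Of the six classes listed at the start of \cite{BBFGP}, this leaves interval graphs and circular-arc graphs. We treat both.

\subsection{Weighted seeds and overview of the results}
The proofs of \cite{BBFGP} use the fact that a positive proportion of seeds are determined by their graph, up to symmetry. This fails for intervals and arcs. Two consecutive left endpoints can always be exchanged, so a typical graph has exponentially many seeds, and the exponent depends on the graph.

We therefore give each seed a weight that compensates for these exchanges. The endpoints are cut into short blocks, and the inequivalent orders of one block are counted by the acyclic orientations of a Ferrers graph. In both classes the weights lead to a sum over lattice paths, which we control by one concavity inequality. The weights change the limit. The edge density moves from $2/3$ to $2/5$ for intervals, and from $5/6$ to $0.5704\ldots$ for arcs.

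For permutations and chords, all orders of a typical block are inequivalent. This gives new proofs of the two dense limit theorems of \cite{BBFGP}, together with the exponential cost of every other behavior.

\begin{remark}
We do not determine the fluctuations around the two new limits, nor their large deviation rate functions. Our count of circular-arc graphs is only accurate up to a factor $e^{o(n)}$.
\end{remark}

\subsection{Outline of the article}
\begin{itemize}
\item Section~\ref{sec:results} states the theorems.
\item Section~\ref{sec:prelim} sets up the tools shared by the dense families.
\item Sections~\ref{sec:int} and~\ref{sec:arc} treat interval graphs and circular-arc graphs. One technical proof from each is deferred to Appendix~\ref{sec:app}.
\item Section~\ref{sec:ldp} treats permutation and circle graphs, and Section~\ref{sec:unit} unit interval graphs.
\end{itemize}

\section{Results}\label{sec:results}
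Graphs and orders are counted up to isomorphism. We write $\dbox$ for the cut distance and $\Dens(g,W)$ for the probability that a sample from the graphon $W$, of the size of $g$, is isomorphic to $g$; see \cite{Lov}. We say that $\bm G_n\to W$ \emph{exponentially fast} if for each $\eps>0$ there is $c>0$ such that
\[\PP(\dbox(\bm G_n,W)\ge\eps)\le e^{-cn}\quad\text{for all large }n.\]
By the Borel--Cantelli lemma, this implies almost sure convergence under any coupling.

A point $(x,y)\in[0,1]^2$ stands for the arc $[x,y]$ if $x\le y$, and for the arc $[x,1]\cup[0,y]$ otherwise. For a probability measure $\nu$ on $[0,1]^2$, let $W_\nu$ be the graphon on the space $([0,1]^2,\nu)$ that equals $1$ when two arcs meet and $0$ otherwise.

\subsection{Interval graphs}
Let $\Wint=W_{\nuint}$, where
\[\nuint(dx\,dy)=\frac6{\pi^2}\,\frac{dx\,dy}{(1-x)\,y},\qquad 0<x<y<1.\]

\begin{theorem}\label{thm:int}
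A uniform random interval graph with $n$ vertices converges exponentially fast to $\Wint$.
\end{theorem}

The subgraph densities of $\Wint$ are expressed by multiple zeta values (Proposition~\ref{prop:densint}). In particular the edge density tends to $2/5$, and the proportion of $k$-sets of vertices that are independent tends to $6^kk!/(2k+1)!$.

An \emph{interval order} is the order ``lies entirely to the left of'' on a finite family of intervals. The number $F_n$ of interval orders with $n$ elements is the Fishburn number. By \cite{Zag,BCDK},
\begin{equation}\label{eq:zagier}
F_n\sim\frac{12\sqrt3\,e^{\pi^2/12}}{\pi^{5/2}}\;n!\,\sqrt n\,\Big(\frac6{\pi^2}\Big)^n.
\end{equation}
Bukh and Jeffs \cite{BJ} showed that the number $I_n$ of interval graphs with $n$ vertices lies between $F_{n-2}/2$ and $F_n$. We close this gap.

\begin{theorem}\label{thm:count}
We have $I_n\sim F_n/2$.
\end{theorem}

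\subsection{Circular-arc graphs}
Put $L=\log(1+\sqrt2)$, so that $\sinh L=1$. For $s\in[0,1]$ let
\begin{equation}\label{eq:rho}
\rho(s)=\frac{(1-\sinh u)^2}{2\cosh^2u},\qquad\text{where }u=(2s-1)L.
\end{equation}
Then $\rho(s)+\rho(1-s)=1$. Writing $\langle\cdot\rangle$ for the fractional part, let $\Warc=W_{\nuarc}$, where
\[\nuarc(dx\,dy)=2\rho(\langle y-x\rangle)\,dx\,dy.\]
Under this measure an arc has a uniform starting point and an independent length with density $2\rho$.

\begin{theorem}\label{thm:arc}
A uniform random circular-arc graph with $n$ vertices converges exponentially fast to $\Warc$. The number of circular-arc graphs with $n$ vertices is
\[A_n=n!\,L^{-2n}e^{o(n)},\qquad L^{-2}=1.287\ldots\]
\end{theorem}

\subsection{Permutation graphs and circle graphs}
Let $W^{(\mathrm{perm})}_\nu$ be the graphon on $([0,1]^2,\nu)$ that joins $(x,y)$ and $(x',y')$ when $(x-x')(y-y')<0$. Let $W^{(\mathrm{circle})}_\nu$ be the one that joins them when $\{x,y\}$ and $\{x',y'\}$ strictly interlace. Theorems 2.1 and 2.2 of \cite{BBFGP} say that the uniform graphs converge almost surely to these graphons with $\nu=\Leb$.

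\begin{theorem}\label{thm:ldp}
Let $*$ stand for $\mathrm{perm}$ or $\mathrm{circle}$. A uniform random graph with $n$ vertices in the corresponding class satisfies a large deviation principle in the space of graphons, with speed $n$ and good rate function
\[J(W)=\inf\big\{\mathrm{KL}(\nu\,\|\Leb):\ W^{(*)}_\nu=W\big\},\]
where $\mathrm{KL}$ is the relative entropy. In particular it converges exponentially fast to $W^{(*)}_{\Leb}$.
\end{theorem}

\subsection{Unit interval graphs}
Let $\mathbf e$ be a standard Brownian excursion and $d_{\mathbf e}(x,y)=|\int_x^y dt/\mathbf e(t)|$. The Gromov--Prokhorov convergence of \cite[Theorem 2.3]{BBFGP} controls distances between typical vertices. It extends to all vertices of the largest component.

\begin{theorem}\label{thm:ghp}
Take the largest component of a uniform random unit interval graph with $n$ vertices, with its uniform measure and its graph distance divided by $\sqrt n$. This space converges in distribution to $([0,1],d_{\mathbf e}/\sqrt2,\Leb)$ in the Gromov--Hausdorff--Prokhorov topology. In particular its diameter converges in distribution to $d_{\mathbf e}(0,1)/\sqrt2$.
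\end{theorem}

\section{Preliminary: measures, blocks and paths}\label{sec:prelim}

\subsection{From measures to graphons}
The following continuity property is standard; compare \cite{DHJ}.

\begin{lemma}\label{lem:cont}
The maps $\nu\mapsto W_\nu$ and $\nu\mapsto W_\nu^{(*)}$ are measurable, and are continuous for the weak topology at every absolutely continuous $\nu$.
\end{lemma}
\begin{proof}
The density of a graph with $k$ vertices is the $\nu^{\otimes k}$-measure of a Borel set. On the boundary of this set two of the $2k$ coordinates coincide, so the boundary is null when $\nu$ is absolutely continuous. Hence all subgraph densities are continuous at $\nu$. These densities define the topology of graphons \cite[Chapter 11]{Lov}.
\end{proof}

If $\nu$ is the empirical measure of $n$ arcs, their intersection graph is within cut distance $1/n$ of $W_\nu$.

\subsection{Diagrams and blocks}\label{ssec:blocks}
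A \emph{diagram} of size $n$ is a perfect matching of $[2n]=\{1,\dots,2n\}$ in which each pair is ordered. We place $[2n]$ around a circle and read a pair $(x,y)$ as the arc with \emph{start} $x$ and \emph{end} $y$. The intersection graph of a diagram $D$ is denoted $G_D$. The graphs $G_D$ are the circular-arc graphs. Interval graphs are the graphs of \emph{interval diagrams}, in which $x<y$ for every pair.

Call a quantity \emph{negligible} if it is $O(n!\,e^{-Cn})$ for every $C$. Cut $[2n]$ into consecutive \emph{blocks} of $b$ points, the last one possibly incomplete. Scan the pairs of a matching by increasing smaller element. A pair is a \emph{defect} if it lies inside a block, or if it joins the same two blocks as an earlier pair. Put $k_n=\lceil n/\sqrt{\log n}\rceil$.

\begin{lemma}\label{lem:defect}
If $b\le\log^2n$, the number of matchings with at least $k_n$ defects is negligible. The same holds for diagrams.
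\end{lemma}
\begin{proof}
Build the matching by repeatedly choosing the partner of the smallest free point. To create a defect, the partner must lie in the current block or in one of the at most $b-1$ blocks already joined to it. So the number of matchings in question is at most $2^nb^{2k_n}(2n)^{n-k_n}$, which is negligible. Ordering the pairs multiplies this by $2^n$.
\end{proof}

The \emph{Ferrers graph} of a word $\tau\in\{0,1\}^d$ has vertex set $[d]$, and $i<j$ are adjacent when $\tau_i=1$ and $\tau_j=0$. Let $a(\tau)\ge1$ be its number of acyclic orientations.

Let $D$ be a diagram, and consider its $i$-th complete block. Go once around the circle from the first point of this block, and list the points of the block in the order in which their \emph{partners} are met. Write $1$ for a start and $0$ for an end. This gives a word $\tau^i(D)\in\{0,1\}^b$. Define
\[\wt(D)=\prod_{i=1}^{\lfloor 2n/b\rfloor}\frac{a(\tau^i(D))}{b!}.\]
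The next lemma uses the classical link between commutation classes and acyclic orientations, which goes back to Cartier and Foata \cite{CF}.

\begin{lemma}\label{lem:weight}
Fix $b$, a graphon $W$ and $\eps\ge0$. Let $\mathcal D$ be the set of all diagrams of size $n$, or the set of all interval diagrams of size $n$. Up to a negligible additive term,
\[\#\{G_D:\ D\in\mathcal D,\ \dbox(G_D,W)\ge\eps\}\ \le\ e^{o(n)}\sum_{D\in\mathcal D:\ \dbox(G_D,W)\ge\eps/2}\wt(D).\]
\end{lemma}
\begin{proof}
Call a complete block \emph{good} if the partners of its points lie in $b$ different blocks, all other than itself. Two diagrams are in the same \emph{class} if they differ by permuting the points inside good blocks. Such permutations preserve $\mathcal D$, the number of defects, the set of good blocks and the words of good blocks. A point of a good block is identified by the block of its partner. So a class with $g$ good blocks has exactly $b!^g$ elements.

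Arcs $(x,y)$ and $(x',y')$ are disjoint exactly when their endpoints come in the cyclic order $x,y,x',y'$. Suppose that exchanging two consecutive points of a good block changes the graph. Then one point is a start, the other is an end, and the partner of the start is met first. In other words, the two points are adjacent in the Ferrers graph of the block.

The order of the points in a good block induces an acyclic orientation of its Ferrers graph. Two orders inducing the same orientation are connected by exchanges of consecutive nonadjacent points. Hence a class produces at most $\prod_{i\text{ good}}a(\tau^i)$ graphs.

By Lemma~\ref{lem:defect} we may discard the classes with at least $k_n$ defects. A complete block that is not good contains a point of a defect, so the remaining classes have at most $2k_n$ such blocks. For such a class $\mathcal C$,
\[\prod_{i\text{ good}}a(\tau^i)=\sum_{D\in\mathcal C}\ \prod_{i\text{ good}}\frac{a(\tau^i(D))}{b!}\le b!^{2k_n}\sum_{D\in\mathcal C}\wt(D).\]
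Finally, within a class the adjacency of two arcs can vary only if they have endpoints in a common block. So the graphs of a class are within cut distance $2b/n$ of each other, and the lemma follows by summing over classes.
\end{proof}

\subsection{An inequality for weighted paths}
An \emph{excursion} of length $N$ is a sequence $h=(h_0,\dots,h_N)$ of nonnegative integers with $h_0=h_N=0$ and steps $\Delta_j=h_j-h_{j-1}\in\{-1,0,1\}$. Let $\bar h$ be the piecewise linear function on $[0,1]$ with $\bar h(j/N)=h_j/N$. Put
\[\Pi(h)=\prod_{j=1}^N\big(1+\min(h_{j-1},h_j)\big),\qquad s_j=\frac{j-1/2}N.\]
Integrals without bounds are over $[0,1]$.

\begin{lemma}\label{lem:path}
Let $H:[0,1]\to[0,1]$ be continuous, with $H(s)\ge cs(1-s)$ for some $c>0$. Let $\theta$ satisfy $\theta'=-1/H$ on $(0,1)$. Uniformly over excursions of length $N$,
\[\Pi(h)\le N!\,\exp\Big(-\frac N8\|\bar h-H\|_2^2+o(N)\Big)\prod_{j=1}^NH(s_j)\,e^{\theta(s_j)\Delta_j}.\]
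\end{lemma}
\begin{proof}
Both $\log H$ and $\theta$ are $O(|\log(s(1-s))|)$. For $s\in(\frac{j-1}N,\frac jN)$ we have $s_j\ge s/2$ and $1-s_j\ge(1-s)/2$. By dominated convergence, the step functions formed from their values at the $s_j$ converge to them in $L^1$. Since $|\bar h'|\le1$, uniformly in $h$,
\begin{equation}\label{eq:riemann}
\frac1N\sum_j\big(\log H(s_j)+\theta(s_j)\Delta_j\big)=\int(\log H+\theta\bar h')+o(1)=\int\Big(\log H+\frac{\bar h}H\Big)+o(1).
\end{equation}
The integration by parts has no boundary term because $\bar h(s)\le\min(s,1-s)$.

Put $\eta=1/N$. From $N!\ge(N/e)^N$ we get $\frac1N\log(\Pi(h)/N!)\le1+\int\log(\bar h+\eta)$. The second derivative of $\log$ is at most $-1/4$ on $(0,2]$, so
\begin{align*}
\log(\bar h+\eta)&\le\log(H+\eta)+\frac{\bar h-H}{H+\eta}-\frac{(\bar h-H)^2}8\\
&\le\log(H+\eta)+\frac{\bar h}H-\frac H{H+\eta}-\frac{(\bar h-H)^2}8.
\end{align*}
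As $N\to\infty$ we have $\int\log(H+\eta)\to\int\log H$ and $\int H/(H+\eta)\to1$. Integrate and compare with \eqref{eq:riemann}.
\end{proof}

\section{Interval graphs}\label{sec:int}
In this section we prove Theorems~\ref{thm:int} and~\ref{thm:count}. We first count interval graphs. We then show that the weights force the Dyck path of a diagram to follow one curve, and that this curve determines the limit graphon.

\subsection{Interval graphs and interval orders}
Interval graphs are the incomparability graphs of interval orders. An order $P$ and its dual $P^*$ have the same graph.

\begin{proposition}\label{prop:two}
For all but $o(F_n)$ interval orders $P$ with $n$ elements, $P$ and $P^*$ are not isomorphic, and they are the only orders with their incomparability graph.
\end{proposition}

The proof is in Appendix~\ref{app:two}. The orders described in the proposition yield $(1-o(1))F_n/2$ graphs, and the others yield $o(F_n)$ graphs. This proves Theorem~\ref{thm:count}. Below we only use the consequence
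\begin{equation}\label{eq:In}
I_n=n!\,z^{-n}e^{o(n)},\qquad z=\pi^2/6,
\end{equation}
which already follows from \cite{BJ}.

\subsection{The weight of a Dyck path}
For $0<x<1$ set
\[\lambda(x)=-\log x,\qquad\mu(x)=-\log(1-x),\qquad T(x)=\frac1{2z}\int_0^x\Big(\frac{\lambda(t)}{1-t}+\frac{\mu(t)}t\Big)dt.\]
Then $T$ extends to an increasing homeomorphism of $[0,1]$. In this section, with $s=T(x)$,
\[H(s)=\frac{\lambda(x)\mu(x)}{2z},\qquad\theta(s)=\log\frac{\lambda(x)}{\mu(x)}.\]
Differentiating in $x$ gives $\theta'=-1/H$ and $|H'|\le1$. Also $H(1-s)=H(s)$, and $H(s)\sim s$ as $s\to0$. So Lemma~\ref{lem:path} applies. Note that
\begin{equation}\label{eq:lm}
\sqrt{He^{\theta}}=\lambda/\sqrt{2z},\qquad\sqrt{He^{-\theta}}=\mu/\sqrt{2z}.
\end{equation}

\begin{lemma}\label{lem:runs}
If $\tau$ has $p$ ones and $q$ zeros, with $p+q=b$, then for every $x\in(0,1)$,
\[a(\tau)\le\frac{2b}{x(1-x)}\;p!\,q!\;\lambda(x)^{-p}\mu(x)^{-q}.\]
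\end{lemma}
\begin{proof}
An acyclic orientation is induced by a linear order of the vertices. Cut this order into maximal runs of vertices with the same letter. The orientation depends only on the sequence of runs, viewed as sets. There are at most $2b$ choices for the number of runs and the first letter. These fix the numbers $r$ and $r'$ of runs of ones and of zeros, with $|r-r'|\le1$. The number of sequences is then
\[p!\,q!\,[X^pY^q](e^X-1)^r(e^Y-1)^{r'}\le p!\,q!\,\lambda^{-p}\mu^{-q}(e^\lambda-1)^r(e^\mu-1)^{r'}.\]
To conclude, note that $e^\lambda-1=(1-x)/x=(e^\mu-1)^{-1}$.
\end{proof}

The \emph{Dyck path} of an interval diagram goes up at starts and down at ends. It is an excursion of length $N=2n$. Let $\mathcal D(h)$ be the set of interval diagrams with path $h$. An element of $\mathcal D(h)$ is built by choosing, at each down step $j$, which of the $h_{j-1}$ open intervals to close. Each level is crossed equally often upwards and downwards, so $\#\mathcal D(h)=\sqrt{\Pi(h)}$.

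\begin{lemma}\label{lem:dyck}
There is an absolute constant $C$ such that, for each fixed $b\ge2$,
\[\sum_h e^{n\|\bar h-H\|_2^2/8}\;\#\mathcal D(h)\max_{D\in\mathcal D(h)}\wt(D)\le n!\,z^{-n}\exp\Big(Cn\frac{\log b}b+o(n)\Big),\]
where the sum is over Dyck paths of length $2n$.
\end{lemma}
\begin{proof}
Put $x_j=T^{-1}(s_j)$. Let $\kappa_j=\lambda(x_j)$ if step $j$ goes up, and $\kappa_j=\mu(x_j)$ otherwise. Lemma~\ref{lem:path}, \eqref{eq:lm} and $\sqrt{(2n)!}\le2^nn!$ give
\begin{equation}\label{eq:Dh}
\#\mathcal D(h)\le n!\,z^{-n}\,e^{-n\|\bar h-H\|_2^2/8+o(n)}\prod_j\kappa_j.
\end{equation}
Let $p_i$ be the number of up steps in block $i$, and apply Lemma~\ref{lem:runs} to this block with $x=x_{ib}$. Since $T(x)=O(\sqrt x)$ and $T(1-x)=1-T(x)$, we have $1/(x(1-x))=O((s(1-s))^{-2})$. The prefactors $2b/(x(1-x))$ therefore have product at most $\exp(O(n\log b/b)+o(n))$.

The sequences $\log\lambda(x_j)$ and $\log\mu(x_j)$ are monotone and are $O(\log n)$. So replacing $x_{ib}$ by $x_j$ for each point $j$ of block $i$, for all $i$, costs a total factor $e^{O(b\log n)}$. So does including the incomplete block. Thus, for $D\in\mathcal D(h)$,
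\[\wt(D)\le e^{O(n\log b/b)+o(n)}\prod_i\binom b{p_i}^{-1}\prod_j\kappa_j^{-1}.\]
Multiply this by \eqref{eq:Dh}. It remains to observe that the sum of $\prod_i\binom b{p_i}^{-1}$ over all sequences of $2n$ up and down steps is at most $2^b(b+1)^{2n/b}$.
\end{proof}

\subsection{A uniform diagram with a given path}

\begin{lemma}\label{lem:given}
For every $\eps>0$ there are $\eta,c>0$ such that the following holds for large $n$. If $\|\bar h-H\|_2\le\eta$, then the proportion of $D\in\mathcal D(h)$ with $\dbox(G_D,\Wint)\ge\eps$ is at most $e^{-cn}$.
\end{lemma}
\begin{proof}
Let $D$ be uniform in $\mathcal D(h)$, and place the point $j$ at $x_j=T^{-1}(s_j)$. Fix $0<x<y<1$, and put $s=T(x)$ and $t=T(y)$. Let $Z$ be the number of intervals whose pair of endpoints lies in $[0,x]\times(y,1]$. Let $j_0$ be the last index with $s_{j_0}\le s$. Each down step closes a uniform open interval, so
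\[\EE Z=h_{j_0}\prod_{j:\ s<s_j\le t,\ \Delta_j=-1}\Big(1-\frac1{h_{j-1}}\Big).\]
Expose the down steps one at a time. From time $j_0$ on, the conditional expectation of $Z$ is the number of surviving intervals times the remaining part of this product. This martingale has at most $n$ nonzero increments, each bounded by $1$. Azuma's inequality gives
\begin{equation}\label{eq:azuma}
\PP(|Z-\EE Z|\ge\delta n)\le2e^{-\delta^2n/2}.
\end{equation}

Suppose that $n\to\infty$ and $\|\bar h-H\|_2\to0$. Both functions are $1$-Lipschitz, so $\bar h\to H$ uniformly. The logarithm of the product is then
\[-\int_s^t\frac{1-\bar h'}{2\bar h}+o(1)=\frac12\log\frac{H(t)}{H(s)}+\frac{\theta(t)-\theta(s)}2+o(1).\]
As $h_{j_0}/n\to2H(s)$, \eqref{eq:lm} yields
\begin{equation}\label{eq:mean}
\frac{\EE Z}n\to2\sqrt{H(s)e^{-\theta(s)}}\sqrt{H(t)e^{\theta(t)}}=\frac{\mu(x)\lambda(y)}z=\nuint([0,x]\times(y,1]).
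\end{equation}

Convergence to $\nuint$ on all these sets with rational $x,y$ gives convergence on rational rectangles inside the open triangle, hence weak convergence. By Lemma~\ref{lem:cont}, there are therefore $\delta>0$ and finitely many of these sets such that any probability measure $\nu$ within $2\delta$ of $\nuint$ on them has $\dbox(W_\nu,\Wint)<\eps/2$. Choose $\eta$ so that, for large $n$, the error in \eqref{eq:mean} is below $\delta$ on these sets. Then apply \eqref{eq:azuma}.
\end{proof}

\subsection{Limit of a uniform interval graph}
\begin{proof}[Proof of Theorem~\ref{thm:int}]
Fix $\eps>0$ and take $\eta,c$ from Lemma~\ref{lem:given}, applied with $\eps/2$. They do not depend on $b$. Put $c'=\min(c,\eta^2/8)$. For every Dyck path $h$, the proportion of $D\in\mathcal D(h)$ with $\dbox(G_D,\Wint)\ge\eps/2$ is at most $e^{-c'n}e^{n\|\bar h-H\|_2^2/8}$. By Lemmas~\ref{lem:weight} and~\ref{lem:dyck}, the number of interval graphs at distance at least $\eps$ from $\Wint$ is at most
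\[n!\,z^{-n}\exp\Big(-c'n+Cn\frac{\log b}b+o(n)\Big).\]
Choose $b$ with $C\log b/b<c'/2$ and divide by \eqref{eq:In}.
\end{proof}

\subsection{Subgraph densities in $\Wint$}
We use the multiple zeta values $\zeta(r_1,\dots,r_k)=\sum_{m_1>\dots>m_k\ge1}m_1^{-r_1}\cdots m_k^{-r_k}$.

\begin{proposition}\label{prop:densint}
The clique $K_k$ and its complement have densities
\[\Dens(K_k,\Wint)=\frac{k!^2\,\zeta(k+1,1,\dots,1)}{\zeta(2)^k},\qquad\Dens(\overline{K_k},\Wint)=\frac{6^k\,k!}{(2k+1)!},\]
with $k-1$ ones in the first formula. In particular the edge density is $2/5$.
\end{proposition}
\begin{proof}
The probability that $k$ independent intervals of law $\nuint$ form a given interval diagram is
\[\frac{k!}{\zeta(2)^k}\int_{0<t_1<\dots<t_{2k}<1}\omega_1\cdots\omega_{2k},\]
where $\omega_j=dt_j/(1-t_j)$ at a start and $\omega_j=dt_j/t_j$ at an end. Expanding each $1/(1-t_j)$ as a geometric series turns the integral into a multiple zeta value. The clique arises from the $k!$ diagrams in which all starts come first, and each gives $\zeta(k+1,1,\dots,1)$. The empty graph arises from the single alternating diagram, which gives $\zeta(2,\dots,2)$. This equals $\pi^{2k}/(2k+1)!$ by Euler's product for the sine.
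\end{proof}

\section{Circular-arc graphs}\label{sec:arc}
In this section we prove Theorem~\ref{thm:arc}. Two arcs can overlap at both ends, so the weight of a block depends on its whole word and Lemma~\ref{lem:runs} is too crude. We first obtain a sharp estimate of $a(\tau)$. We then construct many circular-arc graphs, and finally prove a matching upper bound, which also identifies the limit.

\subsection{Acyclic orientations of Ferrers graphs}

\begin{lemma}\label{lem:ansatz}
For $\tau\in\{0,1\}^d$ we have $a(\tau)=\sum_h\Pi(h)$, where $h$ ranges over the excursions of length $d$ such that $\tau_j-\Delta_j\in\{0,1\}$ for all $j$.
\end{lemma}
\begin{proof}
Postnikov's recurrence for acyclic orientations of Ferrers graphs (\cite{Pos}; see \cite[Section 1]{JV}) says that, for all words $\alpha,\alpha'$,
\[a(\alpha10\alpha')=a(\alpha01\alpha')+a(\alpha1\alpha')+a(\alpha0\alpha')-a(\alpha\alpha').\]
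Together with $a(0\alpha)=a(\alpha1)=a(\alpha)$ and $a(\varnothing)=1$, it determines $a$. We solve it by a matrix ansatz, as in \cite{DEHP}. Let $\mathsf A_1$ be the matrix indexed by $\{0,1,\dots\}$ whose only nonzero entries are $(\mathsf A_1)_{i,i}=(\mathsf A_1)_{i,i+1}=i+1$. Let $\mathsf A_0$ be its transpose. Direct multiplication gives
\[\mathsf A_1\mathsf A_0=\mathsf A_0\mathsf A_1+\mathsf A_1+\mathsf A_0-\mathrm{Id}.\]
Row $0$ of $\mathsf A_0$ and column $0$ of $\mathsf A_1$ both equal $(1,0,0,\dots)$. Hence $a(\tau)=(\mathsf A_{\tau_1}\cdots\mathsf A_{\tau_d})_{0,0}$, which is the stated sum.
\end{proof}

With $u=(2s-1)L$ as in \eqref{eq:rho}, we now set
\[R=\sqrt2\,L,\qquad\phi(s)=\frac{1+\sinh u}2,\qquad H=\frac{\phi(1-\phi)}{\phi'}=\frac{2\sech u-\cosh u}{4L},\qquad\theta=\log\frac{1-\phi}\phi.\]
The use of such an auxiliary function $\phi$ is suggested by the variational formula of Derrida, Lebowitz and Speer \cite{DLS} for the symmetric exclusion process; we do not use their result. With $Q=\sqrt{\phi^2+(1-\phi)^2}=(\cosh u)/\sqrt2$, one checks that
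\[\phi'=RQ,\qquad\sqrt\rho=\frac{1-\phi}Q,\qquad\sqrt{1-\rho}=\frac\phi Q,\qquad\theta'=-\frac1H,\qquad H'=\rho-\phi.\]
The function $H$ is symmetric about $1/2$ and increasing on $[0,1/2]$, with $H(1/2)<1$ and $H(s)=s+O(s^2)$. So Lemma~\ref{lem:path} applies. Write $\beta_p(1)=p$ and $\beta_p(0)=1-p$. The identities above give, for $t,\xi\in\{0,1\}$,
\begin{equation}\label{eq:key}
H\,e^{\theta\cdot(t-\xi)}=R^{-1}\sqrt{\beta_\rho(t)}\;\beta_\phi(\xi).
\end{equation}

\begin{lemma}\label{lem:aupper}
Uniformly in $\tau\in\{0,1\}^d$, with $s_j=(j-\frac12)/d$,
\[a(\tau)\le d!\,R^{-d}e^{o(d)}\prod_{j=1}^d\sqrt{\beta_{\rho(s_j)}(\tau_j)}.\]
\end{lemma}
\begin{proof}
Bound each term in Lemma~\ref{lem:ansatz} by Lemma~\ref{lem:path}, and use \eqref{eq:key} with $\xi_j=\tau_j-\Delta_j$. The products $\prod_j\beta_{\phi(s_j)}(\xi_j)$ sum to at most $1$.
\end{proof}

This bound is sharp for words that follow the profile $\rho$. Call $\tau\in\{0,1\}^d$ \emph{typical} if its first $\lfloor d^{0.6}\rfloor$ letters are ones, its last $\lfloor d^{0.6}\rfloor$ letters are zeros, and
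\[\Big|\tau_1+\dots+\tau_j-d\int_0^{j/d}\rho\,\Big|\le d^{0.55}\qquad\text{for all }j.\]
Let $\ent(p)=-p\log p-(1-p)\log(1-p)$ and $\mathcal E=\int\ent(\rho)$.

\begin{lemma}\label{lem:alower}
Uniformly over typical words of length $d$, we have $a(\tau)\ge\big(\frac d{eR}\big)^de^{-d\mathcal E/2-o(d)}$.
\end{lemma}
The proof is in Appendix~\ref{app:alower}.

\subsection{Constructing many circular-arc graphs}
We add a few marked vertices from which the approximate position of every other arc can be read. Marked vertices were used in a similar way in \cite{YP,ACJS}.

\begin{proposition}\label{prop:lower}
We have $A_n\ge n!\,L^{-2n}e^{-o(n)}$.
\end{proposition}
\begin{proof}
Let $K=\lfloor n^{2/3}\rfloor$. Consider an orientation $\Gamma$ of a simple graph on the labeled vertex set $\mathbb Z/K\mathbb Z$, with $m\le n-K$ edges. For a vertex $v$, list its edges by their other endpoint in the order $v+1,v+2,\dots$. Write $1$ for an outgoing edge and $0$ for an incoming one. This gives a word $\tau^v$. We claim that
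\begin{equation}\label{eq:landmarks}
n^KA_n\ge\sum_\Gamma\prod_va(\tau^v).
\end{equation}

Fix $\Gamma$ and an acyclic orientation of the Ferrers graph of each $\tau^v$. Cut the circle into $K$ cells by $K$ points, called landmarks. For each edge $i\to j$, draw an arc that starts in cell $i$ and ends in cell $j$. Inside each cell, order the endpoints according to the chosen acyclic orientation. Add the landmarks as one-point arcs, and add $n-K-m$ short arcs containing no landmark.

The resulting graph, with its ordered list of landmarks, determines our choices. Indeed, the landmarks in an arc $i\to j$ form a nonempty proper cyclic interval, which determines $(i,j)$. So $\Gamma$ is recovered. Two arcs that are adjacent in the Ferrers graph of $\tau^v$ meet if and only if, in cell $v$, the start precedes the end. So the acyclic orientations are recovered too. This proves \eqref{eq:landmarks}.

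Now put $p=2(n-2K)/K^2$ and $b=pK\sim2n^{1/3}$. Choose $\Gamma$ at random, independently for each pair $\{i,j\}$: the pair is an edge with probability $p$, and is then oriented $i\to j$ with probability $\rho(\langle(j-i)/K\rangle)$. The following hold with probability $1-o(1)$.
\begin{enumerate}
\item $n-3K\le m\le n-K$.
\item The probability of the outcome $\Gamma$ is at most $(p/e)^ne^{-n\mathcal E+o(n)}$.
\item All degrees are $(1+o(1))b$, and all but $Kb^{-0.1}$ of the words $\tau^v$ are typical.
\end{enumerate}
The first two follow from Chebyshev's inequality. For (2), minus the logarithm of the probability is a sum of independent terms, with mean $n\log(e/p)+n\mathcal E+o(n)$ and variance $O(n\log^2n)$.

For (3), use Chernoff's bound and a union bound over $v$ and $t$. With probability $1-o(1)$, the number of edges between $v$ and $\{v+j:1\le j<tK\}$ is always $bt+O(b^{0.52})$, and the number of outgoing ones is $b\int_0^t\rho+O(b^{0.52})$. This gives the degrees and the condition on partial sums. It also shows that the first $\lfloor d^{0.6}\rfloor$ letters of $\tau^v$, where $d$ is the degree, come from the range $t\le2b^{-0.4}$. Since $1-\rho(t)=O(t^2)$, this range contains an incoming edge with probability $O(b^{-0.2})$. The last letters are symmetric, and Markov's inequality gives (3).

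By (2), at least $(e/p)^ne^{n\mathcal E-o(n)}$ oriented graphs satisfy (1)--(3). For each of them, apply Lemma~\ref{lem:alower} to the typical words and $a\ge1$ to the others. The typical words have total length $2n-o(n/\log n)$, so
\[\prod_va(\tau^v)\ge\Big(\frac b{eR}\Big)^{2n}e^{-n\mathcal E-o(n)}.\]
Now $n^K=e^{o(n)}$, $b^2/p\sim2n$ and $R^2=2L^2$. So \eqref{eq:landmarks} gives $A_n\ge(n/(eL^2))^ne^{-o(n)}$.
\end{proof}

\subsection{A random diagram dominating the weights}
Fix the block size $b$ again, and let $M$ be a matching of $[2n]$. For a point $x$ of a complete block, let $r$ be its rank when the block is listed by partners as in Section~\ref{ssec:blocks}, and put $\sigma_x=(r-\frac12)/b$. In the incomplete block put $\sigma_x=\frac12$. Define
\[q_x=\tfrac12\big(\rho(\sigma_x)+1-\rho(\sigma_{M(x)})\big),\qquad\text{so that }q_x+q_{M(x)}=1.\]
Let $\bm D$ be the following random diagram. Take a uniform matching $\bm M$. Then, independently for each pair, make $x$ its start with probability $q_x$.

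\begin{lemma}\label{lem:dominate}
There are constants $\gamma_b$, tending to $0$ as $b\to\infty$, such that every diagram $D$ of size $n$ satisfies
\[\wt(D)\le n!\,L^{-2n}e^{\gamma_bn+o(n)}\,\PP(\bm D=D).\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:aupper} to every complete block, and group the factors by arcs:
\[\wt(D)\le R^{-2n}e^{\gamma_bn+O(b)}\prod_{(x,y)\in D}\sqrt{\rho(\sigma_x)\,(1-\rho(\sigma_y))}.\]
Each square root is at most $q_x$, by the inequality of arithmetic and geometric means. Finally $\prod_{(x,y)\in D}q_x=(2n-1)!!\;\PP(\bm D=D)$ and $(2n-1)!!\le2^nn!$.
\end{proof}

\begin{lemma}\label{lem:conc}
For every $\eps>0$ there are $c>0$ and $b_0$ such that, for every fixed $b\ge b_0$ and all large $n$, we have $\PP(\dbox(G_{\bm D},\Warc)\ge\eps)\le e^{-cn}$.
\end{lemma}
\begin{proof}
Let $f:[0,1]^2\to[-1,1]$ be continuous, and put $S=\sum_{(x,y)\in\bm D}f(\frac x{2n},\frac y{2n})$. By Lemma~\ref{lem:cont} it is enough to prove the same kind of bound for $\PP(|S/n-\int f\,d\nuarc|\ge3\delta)$, for each $f$ and $\delta>0$. Put
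\[Y=\EE[S\mid\bm M]=\sum_{x=1}^{2n}q_x\,f\Big(\frac x{2n},\frac{\bm M(x)}{2n}\Big).\]
Hoeffding's inequality gives $\PP(|S-Y|\ge\delta n)\le2e^{-\delta^2n/2}$.

A switching replaces two pairs of a matching by two other pairs on the same four points. Apart from these four points, it changes at most $4b$ of the values $\sigma_x$, each by at most $4/b$. Since $\rho$ is Lipschitz, it changes $Y$ by at most an absolute constant $C$. Azuma's inequality for uniform matchings \cite[Theorem 2.19]{Wor} gives $\PP(|Y-\EE Y|\ge\delta n)\le2e^{-\delta^2n/(2C^2)}$. Neither of these two bounds depends on $b$.

It remains to compute $\EE Y$. Condition on $\bm M(x)=y$, where $x$ and $y$ lie in complete blocks and $\langle(y-x)/2n\rangle\to\ell\in(0,1)$. The rescaled partners of the other points in the block of $x$ are asymptotically independent and uniform. So the rank of $x$, minus one, converges in law to a binomial variable with parameters $b-1$ and $\ell$. The same holds for $y$ with $1-\ell$. Since $1-\rho(1-\ell)=\rho(\ell)$, the conditional mean of $q_x$ is $\rho(\ell)+O(b^{-1/2})+o(1)$. By bounded convergence,
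\[\frac{\EE Y}n=\int_{[0,1]^2}f\,d\nuarc+O(b^{-1/2})+o(1).\]
The error is below $\delta$ when $b$, and then $n$, is large.
\end{proof}

\subsection{Limit of a uniform circular-arc graph}
\begin{proof}[Proof of Theorem~\ref{thm:arc}]
Lemma~\ref{lem:weight} with $\eps=0$ and Lemma~\ref{lem:dominate} give $A_n\le n!\,L^{-2n}e^{\gamma_bn+o(n)}$ for every $b$. With Proposition~\ref{prop:lower}, this proves the estimate of $A_n$.

Now fix $\eps>0$. The same two lemmas, together with Lemma~\ref{lem:conc} for $\eps/2$, show that at most $n!\,L^{-2n}e^{(\gamma_b-c)n+o(n)}$ circular-arc graphs are at distance at least $\eps$ from $\Warc$. Choose $b\ge b_0$ with $\gamma_b<c/2$ and divide by $A_n$.
\end{proof}

\subsection{Edge density in $\Warc$}
\begin{proposition}
We have
\[\Dens(K_2,\Warc)=\frac56+\frac1{\sqrt2\,L}-\frac{\pi+2}{4L^2}+\frac{\pi-2}{2\sqrt2\,L^3}=0.5704\ldots\]
\end{proposition}
\begin{proof}
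The length of an arc has distribution function $s+g(s)$, where $g(s)=(\sech u-1/\sqrt2)/L=g(1-s)$. Two uniformly placed arcs of lengths $\ell,\ell'$ are disjoint with probability $(1-\ell-\ell')_+=\int\mathbf 1[\ell<s,\ \ell'<1-s]\,ds$. So the density of nonedges is
\[\int(s+g)(1-s+g)\,ds=\frac16+\int g+\int g^2.\]
Conclude using $\int\sech u\,ds=\pi/(4L)$ and $\int\sech^2u\,ds=1/(\sqrt2L)$.
\end{proof}

\section{Permutation graphs and circle graphs}\label{sec:ldp}
In this section we prove Theorem~\ref{thm:ldp}. For circle graphs, let $\mathcal M_n$ be the set of all matchings of $[2n]$. For permutation graphs, let it be the set of matchings between $[n]$ and $[2n]\setminus[n]$. In both cases the class $\mathcal G_n$ consists of the crossing graphs $G_M$ of the matchings $M\in\mathcal M_n$, drawn as chords.

\begin{lemma}\label{lem:Phi}
There is a map $\Phi$ to $\mathcal G_n$, defined on all but negligibly many elements of $\mathcal M_n$, such that its fibers have size at most $e^{o(n)}$ and $\dbox(\Phi(M),G_M)=o(1)$ uniformly.
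\end{lemma}
\begin{proof}
Take $b=\lfloor\log^2n\rfloor$, so that there are $K=o(n/\log n)$ blocks. By Lemma~\ref{lem:defect} we may assume that $M$ has fewer than $k_n$ defects. Delete the defects and $K$ further chords. From each of the $K-1$ boundaries between successive blocks, draw a landmark chord to the gap between $2n$ and $1$. Add isolated chords in that gap to reach $n$ chords, and let $\Phi(M)$ be the crossing graph.

In the permutation case, the new chords can all be drawn across the line separating $[n]$ from $[2n]\setminus[n]$. So $\Phi(M)\in\mathcal G_n$ in both cases. Only $o(n)$ vertices were changed, which gives the bound on the distance.

Given $\Phi(M)$, there are at most $n^K$ choices for the list of landmarks. The landmarks crossed by a surviving chord determine its two blocks. Two surviving chords that share a block have their other endpoints in different blocks. So their adjacency determines their order in the shared block.

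To recover $M$, specify the $K$ further chords, in at most $(2n)^{2K}$ ways. Then specify the set of endpoints of defects, in $e^{o(n)}$ ways. This locates all surviving chords. Each defect lies inside a block or joins the same two blocks as a known chord. So there are at most $b^{2k_n}=e^{o(n)}$ ways to finish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
Let $\bm M$ be uniform in $\mathcal M_n$ and $\bm G_n$ uniform in $\mathcal G_n$. The graphon of $G_{\bm M}$ has the law of $W^{(*)}_\nu$, where $\nu$ is the empirical measure of $n$ independent uniform points of $[0,1]^2$. The contraction principle only requires continuity at points of finite rate \cite[Theorem 4.2.1 and the remarks after it]{DZ}. So Sanov's theorem and Lemma~\ref{lem:cont} give the stated principle for $G_{\bm M}$; see \cite{GP} for samples of general graphons.

Lemma~\ref{lem:Phi} shows that $e^{-o(n)}\#\mathcal M_n\le\#\mathcal G_n\le\#\mathcal M_n$. Hence $\PP(\bm G_n\in B)\le e^{o(n)}\PP(G_{\bm M}\in B)$ for every set $B$, which transfers the upper bound. The lemma also gives, for all $W$, all $\eps,C>0$ and large $n$,
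\[\PP(\dbox(\bm G_n,W)<2\eps)\ge e^{-o(n)}\big(\PP(\dbox(G_{\bm M},W)<\eps)-e^{-Cn}\big).\]
Taking $C>J(W)$ when $J(W)$ is finite transfers the lower bound. Finally, $J$ is a good rate function vanishing only at $W^{(*)}_{\Leb}$, so the convergence is exponentially fast.
\end{proof}

\section{Unit interval graphs}\label{sec:unit}
Let $\bm w$ be a uniform irreducible Dyck path of length $2n$. Let $G_{\bm w}$ be the unit interval graph whose vertex $v_i$ is the interval from the $i$-th up step to the $i$-th down step, and let $d$ be its graph distance. Write $v(x)=v_{\min(n,1+\lfloor nx\rfloor)}$. We use two facts from \cite[proof of Theorem 6.2, Lemmas 6.10 and 6.12]{BBFGP}.
\begin{itemize}
\item On a suitable probability space, for every $\delta\in(0,1/2)$,
\begin{equation}\label{eq:bulk}
\sup_{x,y\in[\delta,1-\delta]}\Big|\frac{d(v(x),v(y))}{\sqrt n}-\frac{d_{\mathbf e}(x,y)}{\sqrt2}\Big|\to0\quad\text{in probability.}
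\end{equation}
\item The graph $G_{\bm w}$ is within total variation distance $o(1)$ of a uniform connected unit interval graph. The number of vertices outside the largest component of a uniform unit interval graph is tight.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:ghp}]
Conditionally on its size, a component with more than $n/2$ vertices is a uniform connected graph of the class. So, by the second fact, it is enough to treat $G_{\bm w}$. We show that \eqref{eq:bulk} holds with $\delta=0$. The correspondence $\{(v(x),x):x\in[0,1]\}$ then has vanishing distortion and carries a coupling of the two measures, which proves the theorem.

Since $\EE[1/\mathbf e(t)]$ is proportional to $(t(1-t))^{-1/2}$, the integral $\int1/\mathbf e$ is almost surely finite. The law of $\bm w$ is invariant under reflection. It therefore suffices to show, for each $\eps>0$, that
\begin{equation}\label{eq:ends}
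\lim_{\delta\to0}\limsup_{n\to\infty}\PP\Big(\max_{x\le\delta}d(v_1,v(x))>\eps\sqrt n\Big)=0.
\end{equation}

Let $r(i)$ be the number of up steps before the $i$-th down step, and put $r(0)=1$. Declare $r(i-1)+1,\dots,r(i)$ to be the children of $i$. This is a bijection from irreducible Dyck paths to plane trees with $n$ vertices numbered in breadth-first order. Indeed, both correspond to the nondecreasing sequences with $r(i)>i$ for $i<n$ and $r(n)=n$.

In the tree and in the graph alike, the ball of radius $k$ around the first vertex consists of the first $r^{\circ k}(1)$ vertices. Hence $d(v_1,v_j)$ is nondecreasing in $j$ and equals the height of $j$ in a uniform plane tree. The rescaled height process of this tree converges to $\sqrt2$ times a Brownian excursion \cite[Theorem 1.15]{LG}. So the proportion of vertices of height at most $\eps\sqrt n$ converges in law to an almost surely positive variable. This gives \eqref{eq:ends}.
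\end{proof}

\appendix
\section{Two deferred proofs}\label{sec:app}

\subsection{Proof of Proposition~\ref{prop:two}: most interval graphs have two orders}\label{app:two}
A subset $M$ of an order $P$ is \emph{autonomous} if every element outside $M$ is above all of $M$, below all of $M$, or incomparable with all of $M$. Call $P$ \emph{reducible} if it has an autonomous set $M\ne P$ that is not an antichain.

\smallskip\noindent\emph{Step 1: there are $o(F_n)$ reducible interval orders.}
Put $k=\#M$ and $l=n+1-k$. The order $P$ is determined by $M$, by the order $P'$ obtained by keeping a single element $v$ of $M$, and by $v$. Both $M$ and $P'$ are interval orders. By \eqref{eq:zagier}, the proportion of orders obtained for a given $k$ is at most
\[\frac{l\,F_kF_l}{F_n}=O\bigg(l\,n\sqrt{\min(k,l)}\,\binom{n+1}k^{-1}\bigg).\]
This is $O(1/n)$ if $k=3$ or $l\in\{2,3\}$, and $O(n^{-3/2})$ if $k,l\ge4$. So the sum over $3\le k\le n-1$ is $o(1)$.

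If $k=2$, then $M$ consists of two disjoint intervals, and all intervals meeting both contain the gap between them. So $v$ is \emph{simplicial} in $P'$, meaning that the elements incomparable with it form an antichain. We bound the number of interval orders of size $m$ with $j$ simplicial elements.

Start from a representation with distinct endpoints. The interval of a simplicial element and the intervals meeting it have a common point, and we can shrink it to that point without changing the order. Do this for each simplicial element in turn, choosing points distinct from the original endpoints. The result is described by an interval diagram of size $m-j$ and a word of length $2m-j$ in three letters: endpoint, new point, repeated point. There are at most $9^m(2m)^{m-j}$ such descriptions, and the sum over $j\ge k_m$ is negligible. Hence the number of pairs $(P',v)$ is $O(k_{n-1}F_{n-1})=o(F_n)$.

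\smallskip\noindent\emph{Step 2: there are $o(F_n)$ self-dual interval orders.}
The $m\le n$ maximal antichains of an interval order are linearly ordered, and each element belongs to an interval of them. This gives a canonical representation by a multiset of intervals of $[m]$, which duality reflects \cite{Fis}. For a self-dual order, the multiset consists of at most $n/2$ mirror pairs and some symmetric intervals. The number of such multisets is at most
\[n\,4^n\binom{n^2+\lfloor n/2\rfloor}{\lfloor n/2\rfloor}=n^{n/2}e^{O(n)}=o(F_n).\]

\smallskip\noindent\emph{Step 3: unique orientation.}
Discard also the antichain and the $n-1$ ordinal sums of two antichains. Let $P$ be a remaining order and $C$ its comparability graph. Recall that a \emph{module} of $C$ is a set $M$ such that every vertex outside $M$ is adjacent to all of $M$ or to none of it.

Suppose that $C$ has a module $M\ne P$ containing an edge. Let $\overline M$ consist of $M$ and all elements lying between two elements of $M$. An element outside $\overline M$ is above all of $M$, below all of $M$, or incomparable with all of $M$. By transitivity it has the same relation to all of $\overline M$. Thus $\overline M$ is autonomous, and so $\overline M=P$. Every element outside $M$ is then comparable with every element of $M$. The incomparability graph is therefore disconnected, so $P$ is an ordinal sum of two nonempty orders. These are autonomous, hence antichains, and this case was discarded.

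So every proper module of $C$ is an independent set. In particular $C$ is connected, since it has an edge. A connected comparability graph whose proper modules are all independent has exactly two transitive orientations, each the reverse of the other \cite[Theorem 5.12]{Gol}. They give $P$ and $P^*$, which are not isomorphic by Step 2.\qed

\subsection{Proof of Lemma~\ref{lem:alower}: orientations for typical words}\label{app:alower}
Let $k=\lfloor d^{0.6}\rfloor$. For $k<j\le d-k$ take independent Bernoulli variables $\xi_j$ with parameters $\phi(s_j)$. By the inequalities of Kolmogorov and Chebyshev, the following two properties hold with probability $1-o(1)$. All partial sums are within $d^{0.55}$ of their means, and the outcome has probability at most $\exp(-d\int\ent(\phi)+o(d))$. So at least $\exp(d\int\ent(\phi)-o(d))$ sequences $\xi$ have the first property.

For each such sequence, put $h_j=\min(j,\lfloor k/2\rfloor)$ for $j\le k$, and $\Delta_j=\tau_j-\xi_j$ for $k<j\le d-k$. Since $H'=\rho-\phi$ and $H(s)=s+O(s^2)$,
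\[h_j=d\,H(j/d)-k/2+O(d^{0.55})\qquad(k\le j\le d-k).\]
In this range $dH(j/d)\ge(1-o(1))k$, so $h_j\ge dH(j/d)/3$ for large $d$. Also $h_{d-k}\le k$, so we can finish by descending to $0$ and staying there. As $\tau$ begins with $k$ ones and ends with $k$ zeros, this excursion is one of those in Lemma~\ref{lem:ansatz}. Different sequences $\xi$ give different excursions.

We have $\Pi(h)\ge\prod_{k<j\le d-k}h_j$ and $k\log d=o(d)$. By dominated convergence, uniformly in $\tau$ and $\xi$,
\[\log\Pi(h)\ge d\log d+d\int\log H-o(d).\]
Therefore
\[\log a(\tau)\ge d\log d+d\int\big(\log H+\ent(\phi)\big)-o(d).\]
To evaluate the integral, take logarithms in \eqref{eq:key} and average over Bernoulli variables $t$ and $\xi$ with parameters $\rho$ and $\phi$. This gives
\[\log H+\theta H'=-\log R-\tfrac12\ent(\rho)-\ent(\phi).\]
Since $\int\theta H'=-\int\theta'H=1$, the integral equals $-1-\log R-\mathcal E/2$, as required.\qed

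\end{document}
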